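\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\He}{\mathscr H}
\newcommand{\Sc}{\mathscr S}
\newcommand{\A}{\mathscr A}
\newcommand{\hA}{\widehat{\mathscr A}}
\newcommand{\CC}{\mathcal C}
\newcommand{\FS}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\D}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vL}{\varLambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coInd}{coInd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\para}{\refstepcounter{thm}\par\medskip\noindent\textbf{\thethm.} }
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\roman{enumi}}
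\renewcommand{\labelenumi}{(\theenumi)}

\title[Parabolic induction for cyclotomic $q$-Schur algebras]
{Parabolic Induction and Harish-Chandra Series\\ for Cyclotomic $q$-Schur Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach induction and restriction functors for cyclotomic $q$-Schur algebras to every parabolic subgroup of $G(r,1,n)$. We prove that they are exact and biadjoint and that they preserve Weyl filtrations, over any commutative ring and for any cyclotomic parameters. As an application, we classify the cuspidal simple modules and find the Harish-Chandra series of every simple module over a field of arbitrary characteristic.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Fix a commutative ring $R$, a unit $q\in R$ and elements $Q_1,\dots,Q_r\in R$. These data define a Hecke algebra $\He_{n,r}$ of the group $G(r,1,n)$, and the cyclotomic $q$-Schur algebra $\Sc_{n,r}$ of \cite{DJM}. In \cite{W}, Wada constructed induction and restriction functors between the modules over $\Sc_{n,r}$ and over $\Sc_{n+1,r}$. His main theorem \cite[Theorem 4.14]{W} says that they are biadjoint if $R$ is a field and all $Q_k$ are nonzero. He also found the branching rule for Weyl modules over a field, and he obtained a categorification of a level $r$ Fock space.

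For rational Cherednik algebras, such functors exist for all parabolic subgroups \cite{BE,S}. With them, Shan and Vasserot \cite{SV} counted the simple modules in category $\mathcal O$ with a given support, and Losev \cite{L1,L2} computed the support of each simple module. These results can be moved to $\Sc_{n,r}$ over $\mathbb C$, for the parameters covered by the equivalences of \cite{R,RSVV,L3}, but the methods are confined to characteristic zero. More recently, Song and Wang \cite{SW} defined functors which add or remove one thick strand for cyclotomic $q$-web categories, and noted that the construction applies to $\Sc_{n,r}$. They proved cell filtration rules and, over $\mathbb C$, categorified highest weight $\widehat{\mathfrak{gl}}_e$-modules. In arbitrary characteristic, the Harish-Chandra theory for $r=1$ is due to Dipper and Du \cite{DD}.

In this paper, we extend Wada's theorem to all parabolic subgroups, all rings $R$ and all parameters $Q_k$, and we work out the resulting Harish-Chandra theory over every field. In \S1, we fix notation. In \S2, we show that $\He_{n,r}$ is a symmetric algebra even if the $Q_k$ are not invertible, and that parabolic restriction preserves permutation modules. In \S3, we deduce that the parabolic functors for $\Sc_{n,r}$ are exact and biadjoint and satisfy a Mackey formula (Theorem \ref{main}). In \S4, we prove that they preserve Weyl filtrations over any ring, with Littlewood-Richardson multiplicities (Theorem \ref{branch}). In \S5, we refine the restriction functors over a field, and show that a simple module is determined by its restriction along the thickest possible strand. In \S6, we give the cuspidal support of every simple module in terms of its label (Theorem \ref{HC}). There is no condition on the characteristic, and $q^2=1$ or $Q_k=0$ is allowed. In particular, the labels of the cuspidal modules do not depend on the characteristic. Under Wada's assumptions on the parameters, and if $q^2\ne1$, their classes form a basis of the $\widehat{\mathfrak{gl}}_e$-singular vectors of the Fock space (Corollary \ref{Fock}). This is a modular analogue of the theorem of Shan and Vasserot. None of our proofs uses Cherednik algebras.

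\medskip
\textit{Notation and conventions:} Modules over Hecke algebras are right modules, and modules over Schur algebras are left modules. Over a field, they are finite dimensional in \S\S4--6. We write $\otimes$ for $\otimes_R$ and $\boxtimes$ for the outer tensor product. We put $\delta=q-q^{-1}$, and $\mathbb A=\mathbb Z[q^{\pm1},Q_1,\dots,Q_r]$ denotes the generic ground ring. The level $r$ is often omitted from the notation.

\section{Review of cyclotomic $q$-Schur algebras}

\para
The algebra $\He_n=\He_{n,r}$ has generators $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B$, to $\prod_k(T_0-Q_k)=0$, and to $(T_i-q)(T_i+q^{-1})=0$ for $i\ge1$. Put $L_1=T_0$ and $L_{i+1}=T_iL_iT_i$. The elements $L^bT_w$ with $b\in\{0,\dots,r-1\}^n$ and $w\in\FS_n$ form a basis \cite{AK}. Let $\ast$ be the anti-involution fixing the generators. Let $\A_n$ be the Hecke algebra of $\FS_n$, spanned by the $T_w$.

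Put $P_n=R[X_1,\dots,X_n]$ and $Z_n=P_n^{\FS_n}$. The polynomial affine Hecke algebra $\hA_n=P_n\otimes\A_n$ is defined by
\begin{equation}\label{bern}
fT_i=T_i\,s_i(f)+\delta X_{i+1}\frac{f-s_i(f)}{X_{i+1}-X_i}\qquad(f\in P_n).
\end{equation}
Thus $Z_n$ is central, and for $m\ge1$ we have
\begin{equation}\label{power}
X_{i+1}^mT_i^{-1}=T_iX_i^m+\delta\sum_{j=1}^{m-1}X_i^{m-j}X_{i+1}^j .
\end{equation}
Let $P_n^{<r}$ be the span of the monomials with all exponents less than $r$. By \eqref{bern},
\begin{equation}\label{tri}
fT_w-T_w\,w^{-1}(f)\in\sum_{y<w}P_nT_y ,
\end{equation}
and the coefficients lie in $P_n^{<r}$ if $f$ does. Hence $B_n:=P_n^{<r}\A_n=\A_nP_n^{<r}$ is an $\A_n$-bimodule. There is a homomorphism $\He_l\otimes\hA_m\to\He_{l+m}$ with $X_j\mapsto L_{l+j}$ and $T_j\mapsto T_{l+j}$ on the second factor. We use it without further mention.

\para\label{inv}
For a composition $\nu$, let $\A_\nu$ be the Young subalgebra, and put $x_\nu=\sum_{w\in\FS_\nu}q^{\ell(w)}T_w$. Let $\one_\nu$ be the rank one module on which each $T_i\in\A_\nu$ acts by $q$. For an $\A_\nu$-module $U$, let $U^{\A_\nu}=\Hom_{\A_\nu}(\one_\nu,U)\subset U$. If $\FS_\rho\subset\FS_\nu$, put $y_\rho^\nu=\sum q^{\ell(d)}T_d$, summed over the shortest representatives $d$ of $\FS_\rho\backslash\FS_\nu$. Induction and coinduction from $\A_\rho$ to $\A_\nu$ agree, and for an $\A_\rho$-module $U$ this gives
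\begin{equation}\label{norm}
(U\otimes_{\A_\rho}\A_\nu)^{\A_\nu}=U^{\A_\rho}\otimes y_\rho^\nu .
\end{equation}
On $\one_{(n)}\otimes_{\A_n}\hA_n\cong P_n$, we have
\begin{equation}\label{poly}
f\cdot(T_i-q)=\frac{qX_i-q^{-1}X_{i+1}}{X_i-X_{i+1}}\,\bigl(s_i(f)-f\bigr).
\end{equation}
So the $\A_n$-invariants of this module are the symmetric polynomials.

\para\label{DJM}
For an $r$-composition $\mu$ of $n$, put $a_k=|\mu^{(1)}|+\dots+|\mu^{(k-1)}|$ and
\[
m_\mu=x_\mu\prod_{k=1}^r\prod_{i=1}^{a_k}(L_i-Q_k),\qquad M^\mu=m_\mu\He_n .
\]
Then $\Sc_n=\Sc_{n,r}=\End_{\He_n}(\bigoplus_\mu M^\mu)$. Here $\mu^{(k)}$ has $m_k$ entries, for fixed integers $m_k\ge n$. Let $1_\mu$ be the projection onto $M^\mu$. The algebra $\Sc_{n,1}$ is the $q$-Schur algebra, with $M^\nu=x_\nu\A_n$. Let $\vL_n^+$ be the set of $r$-partitions of $n$. We write $\unrhd$ for the dominance order, and $\ge$ for the lexicographic order, which refines it.

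The following facts hold over any $R$; see \cite{DJM,M}. The module $M^\mu$ is $R$-free, and evaluation at $m_\nu$ identifies $\Hom(M^\nu,M^\mu)$ with $M^\mu\cap\He_nm_\nu$. This space has a basis $\{\varphi_{ST}\}$, where $S$ and $T$ are semistandard tableaux of types $\mu$ and $\nu$ and of a common shape $\la$. Moreover $\varphi_{ST}(m_\nu)=h\,m_\la\,h'$, where $h,h'\in\A_n$ are explicit elements independent of the $Q_k$. These bases are compatible with base change. They form a cellular basis of $\Sc_n$, whose anti-involution $\theta$ is given by $\theta(\varphi)(m_\mu)=\varphi(m_\nu)^\ast$. Let $\circledast$ be the associated duality. Let $\D(\la)$ be the Weyl module, and put $\nabla(\la)=\D(\la)^\circledast$.

Put $\ch V=\sum_\mu\operatorname{rank}(1_\mu V)\,x^\mu$, in $r$ sets of variables $x^{(1)},\dots,x^{(r)}$. Counting semistandard tableaux gives
\begin{equation}\label{char}
\ch\D(\la)=\prod_{k=1}^r s_{\la^{(k)}}(x^{(k)},\dots,x^{(r)}).
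\end{equation}
The node in row $a$ and column $b$ of the $k$-th component has residue $q^{2(b-a)}Q_k$. A symmetric polynomial in $L_1,\dots,L_n$ is central, and it acts on $\D(\la)$ by its value at the residues of $\la$.

\para
Let $\CC_n$ be the category of $\He_n$-modules isomorphic to finite direct sums of the $M^\mu$. We identify an $\Sc_n$-module $V$ with the $R$-linear covariant functor on $\CC_n$ given by $V(M^\mu)=1_\mu V$. This is an equivalence of categories, so the choice of the $m_k$ is immaterial. The regular module belongs to $\CC_n$, and the Schur functor is $V\mapsto V(\He_n)$.

\para\label{qh}
Over a field, $\Sc_n$ is quasi-hereditary, with absolutely simple self-dual modules $L(\la)$ and self-dual indecomposable tilting modules $T(\la)$. We use the following facts from \cite[Appendix]{D}.
\begin{enumerate}
\item A module $V$ is $\D$-filtered if and only if $\Ext^1(V,\nabla(\la))=0$ for all $\la$. Direct summands of $\D$-filtered modules, and kernels of surjections between them, are $\D$-filtered.
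\item If $\Ext^1(L(\la),\nabla(\mu))\neq0$, then $\la\rhd\mu$.
\item $\nabla(\la)$ has a finite left resolution by direct sums of modules $T(\mu)$ with $\mu\unlhd\la$.
\end{enumerate}

\section{Parabolic subalgebras of Ariki-Koike algebras}

\para
Let $\beta=(\beta_1,\dots,\beta_s)$ be a composition, and let $N=n+|\beta|$. The parabolic subgroup $G(r,1,n)\times\FS_\beta$ corresponds to the subalgebra
\[
\He_{n;\beta}=\He_n\otimes\A_{\beta_1}\otimes\dots\otimes\A_{\beta_s}\subset\He_N .
\]
Every parabolic subgroup of $G(r,1,N)$ is conjugate to one of this form. By \eqref{tri} and the basis theorem, $\He_N$ is free over $\He_{n;\beta}$ on either side, of rank $r^{N-n}[\FS_N:\FS_{(n,\beta)}]$. Let $I$ and $J$ be the induction and restriction functors for this subalgebra. If $\beta=(k)$, we write $\He_{n;k}$, and $M*U=I(M\boxtimes U)$.

Suppose that $N=n+k=n'+k'$. The double cosets $\FS_{(n,k)}\backslash\FS_N/\FS_{(n',k')}$ are indexed by the quadruples of nonnegative integers $(l,u,v,c)$ with
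\begin{equation}\label{quad}
n=l+u,\quad k=v+c,\quad n'=l+v,\quad k'=u+c .
\end{equation}
The shortest representative $w$ exchanges the two middle blocks. Conjugation by $T_w$ identifies $\He_{l;(v,u)}$ with $\He_{l;(u,v)}$. The next result is a form of the Mackey formula of Kuwabara, Miyachi and Wada \cite{KMW}. We prove it because we need the explicit map.

\begin{prop}\label{mackey}
\begin{enumerate}
\item Multiplication gives an isomorphism of $(\He_{n;k},\He_{n';k'})$-bimodules
\[
\bigoplus_{(l,u,v,c)}\He_{n;k}\otimes_{\He_{l;(u,v,c)}}\bigl(\He_{l;(u,v)}T_w\otimes B_c\bigr)\otimes_{\He_{l;(v,u,c)}}\He_{n';k'}\ \cong\ \He_N .
\]
\item As an $\A_c$-bimodule, $B_c\cong\bigoplus_\gamma\A_c\otimes_{\A_\gamma}\A_c$, where $\gamma$ runs over the compositions of $c$ with $r$ nonnegative entries.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The summand indexed by $(l,u,v,c)$ is $R$-free of rank $r^N\,n!\,k!\,n'!\,k'!/(l!\,u!\,v!\,c!)$, which is $r^N$ times the size of the double coset. So it suffices to prove surjectivity.

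We show by induction on $\ell(y)$ that the image contains $P_N^{<r}T_y$. Write $y=y_1wy_2$ with $y_1\in\FS_{(n,k)}$, $y_2\in\FS_{(n',k')}$ and lengths adding. By \eqref{tri}, it suffices to treat $T_{y_1}f_1f_2T_wT_{y_2}$, where $f_1$ and $f_2$ are monomials of $P_N^{<r}$ in the first $n$ and the last $k$ variables. The image is a sub-bimodule and $T_{y_1}f_1\in\He_{n;k}$, so we are reduced to $f_2T_w$. By \eqref{tri} and induction, we may replace it by $T_w\,w^{-1}(f_2)$. Now $w^{-1}(f_2)$ is the product of an element of $\He_{n'}$ and an element of $B_c$. Hence this element is in the image.

(ii) The compositions $\gamma$ correspond to the weakly decreasing $b\in\{0,\dots,r-1\}^c$, and $X^b$ commutes with $\A_\gamma$. Send $1\otimes1$ to $X^b$. Both sides have rank $r^cc!$, so again we only need surjectivity. If $b$ is arbitrary and $b_i>b_{i+1}$, then \eqref{power} gives
\[
X^{s_ib}\in T_iX^bT_i+\sum_{b'}X^{b'}\A_c ,
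\]
where $X^{b'}\in P_c^{<r}$ and $\sum_j (b_j')^2<\sum_j b_j^2$. Induction on $\sum_jb_j^2$ shows that every monomial is in the image.
\end{proof}

Malle and Mathas \cite{MM} proved that $\He_N$ is symmetric when the $Q_k$ are invertible. Their form is degenerate if $r\ge2$ and some $Q_k=0$; see \cite{MS}, and see \cite{HHL} for a related form. We use a top coefficient instead, as is usual for degenerate cyclotomic Hecke algebras.

\begin{prop}\label{symm}
For any $R$ and any $Q_1,\dots,Q_r$, the algebra $\He_N$ is symmetric. Consequently $I$ is both left and right adjoint to $J$.
\end{prop}

\begin{proof}
Put $\bar T_w=(T_{w^{-1}})^{-1}$. The form $\bar\tau(\bar T_w)=\delta_{w,1}$ is a trace on $\A_N$, and $\bar\tau(\bar T_y\bar T_w)=\delta_{yw,1}$. This settles the case $r=1$. Let $r\ge2$. We may assume that $R=\mathbb A$. Put $b^0=(r-1,\dots,r-1)$, and define
\[
t_N(L^bh)=\delta_{b,b^0}\,\bar\tau(h)\qquad(b\in\{0,\dots,r-1\}^N,\ h\in\A_N).
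\]

We first show that $t_N(T_ig)=t_N(gT_i)$ for $g=L^bh$ and $i\ge1$. If $b\ne b^0$, both sides vanish, since \eqref{bern} preserves the degree and the space $P_N^{<r}$. If $b=b^0$, then $L^b$ is central, and the claim holds because $\bar\tau$ is a trace.

Next we consider $T_0$. For $N\ge2$, Proposition \ref{mackey} gives
\[
\He_N=\He_{N-1}T_{N-1}\He_{N-1}\oplus\bigoplus_{a=0}^{r-1}\He_{N-1}L_N^a .
\]
The coefficient of $L_N^{r-1}$ is a bimodule map $\epsilon:\He_N\to\He_{N-1}$. We have $\epsilon(L_N^aT_{N-1}^{-1})=0$ for $0\le a<r$. For $a\geq1$ this is \eqref{power}, and for $a=0$ it follows from $T_{N-1}^{-1}=T_{N-1}-\delta$ and $r\ge2$. Hence $\epsilon(L^b\bar T_w)=0$ for $w\notin\FS_{N-1}$, and so $t_N=t_{N-1}\circ\epsilon$. Since $\He_1$ is commutative, induction on $N$ gives $t_N(T_0g)=t_N(gT_0)$. Thus $t_N$ is a trace.

Grade $\He_N$ by $\deg T_0=\deg Q_k=1$ and $\deg q=\deg T_i=0$ for $i\ge1$. Pair the bases $\{\bar T_yL^b\}$ and $\{L^{b^0-b'}\bar T_w\}$ by $t_N$. The corresponding entry of the Gram matrix is homogeneous of degree $|b|-|b'|$. So the determinant has degree $0$, and we may compute it at $Q_1=\dots=Q_r=0$. There the subalgebra $\He_j$ vanishes in degrees above $(r-1)j$. Hence $L^{b^0+b-b'}=0$ unless $b_1+\dots+b_j\le b'_1+\dots+b'_j$ for all $j$. The Gram matrix is therefore block triangular, with diagonal blocks $(\delta_{yw,1})$. Its determinant is $\pm1$.

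Finally, $\He_{n;\beta}$ is also symmetric. Thus
\[
\Hom_{\He_{n;\beta}}(\He_N,\He_{n;\beta})\cong\Hom_R(\He_N,R)\cong\He_N
\]
as bimodules. Since $\He_N$ is free of finite rank over $\He_{n;\beta}$, induction and coinduction agree.
\end{proof}

\para
Let $\CC_{n;\beta}$ be the category of $\He_{n;\beta}$-modules isomorphic to finite direct sums of modules $M^\mu\boxtimes M^{\nu_1}\boxtimes\dots\boxtimes M^{\nu_s}$, where $\nu_j$ is a composition of $\beta_j$. The modules and Hom spaces of \ref{DJM} are $R$-free, so the Hom space between two outer tensor products is the tensor product of the Hom spaces. Hence the $R$-linear functors on $\CC_{n;\beta}$ are the modules over
\[
\Sc_{n;\beta}=\Sc_{n,r}\otimes\Sc_{\beta_1,1}\otimes\dots\otimes\Sc_{\beta_s,1}.
\]
Write $\mu\sqcup\nu$ for the $r$-composition obtained by appending $\nu$ to $\mu^{(r)}$.

\begin{prop}\label{perm}
We have $M^\mu*M^\nu\cong M^{\mu\sqcup\nu}$. Moreover, $I(\CC_{n;\beta})\subset\CC_N$ and $J(\CC_N)\subset\CC_{n;\beta}$.
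\end{prop}

\begin{proof}
The first assertion follows from $m_{\mu\sqcup\nu}=m_\mu\otimes x_\nu$ and the freeness of $\He_N$ over the subalgebra. It implies the assertion on $I$.

For $J$, we use induction on $r$. The case $r=1$ is the Mackey formula for $\A_N$ \cite{DJ}. Let $r\ge2$. By transitivity, we may assume that $\beta$ has one part. Write $\mu=(\bar\mu,\mu^{(r)})$ and $a=|\bar\mu|$, so that $M^\mu\cong M^{(\bar\mu,\emptyset)}*M^{\mu^{(r)}}$.

The central element $z=\prod_{i\le a}(L_i-Q_r)$ of $\He_{a,r}$ is killed by $\prod_{k<r}(L_1-Q_k)$. So $h\mapsto zh$ induces a surjection $\He_{a,r-1}\to z\He_{a,r}$. It is bijective, since the elements $zL^bT_w$ with all $b_i<r-1$ have distinct basis elements as leading terms. Hence $M^{(\bar\mu,\emptyset)}$ is the pull-back of the $\He_{a,r-1}$-module $M^{\bar\mu}$. Pull-back commutes with restriction. By induction, every parabolic restriction of $M^{(\bar\mu,\emptyset)}$ is a direct sum of outer tensor products of permutation modules.

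By Proposition \ref{mackey}, $J(M^\mu)$ is a direct sum of modules obtained from such restrictions and from $M^{\mu^{(r)}}$ by restriction in type $A$ and by induction. Hence it lies in $\CC_{n;\beta}$.
\end{proof}

\section{Induction and restriction functors}

\para
Choose the last entry of $(m_1,\dots,m_r)$ for $\Sc_N$ to be the sum of the last entries used for the factors of $\Sc_{n;\beta}$. Applying $I$ to morphisms gives an injective homomorphism
\[
\iota:\Sc_{n;\beta}\to\Sc_N,\qquad \xi:=\iota(1)=\sum 1_{\mu\sqcup\nu_1\sqcup\dots\sqcup\nu_s}.
\]
We define
\[
\Res_{n;\beta}V=\xi V,\quad \Ind_{n;\beta}Y=\Sc_N\xi\otimes_{\Sc_{n;\beta}}Y,\quad \coInd_{n;\beta}Y=\Hom_{\Sc_{n;\beta}}(\xi\Sc_N,Y).
\]
For $\beta=(1)$, these are the functors of \cite{W}. Indeed, the formulas in the proof of \cite[Lemma 2.5]{W} show that Wada's embedding agrees with $\iota$ on generators over the fraction field of $\mathbb A$. Hence the two embeddings agree over $\mathbb A$, and so over $R$.

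Working factor by factor, we also obtain functors between two parabolic algebras. All these functors are transitive. We write $V*Y=\Ind_{n;k}(V\boxtimes Y)$.

\begin{thm}\label{main}
Let $R$ be any commutative ring, let $Q_1,\dots,Q_r\in R$ be arbitrary, and let $(n;\beta)$ be any parabolic type.
\begin{enumerate}
\item We have $\Ind_{n;\beta}\cong\coInd_{n;\beta}$. Thus $\Ind_{n;\beta}$ and $\Res_{n;\beta}$ are exact and biadjoint.
\item Both functors commute with base change and with $\circledast$. The Schur functors intertwine them with induction and restriction for $\He_{n;\beta}\subset\He_N$.
\item If $n+k=n'+k'$, then
\[
\Res_{n';k'}\circ\Ind_{n;k}\cong\bigoplus_{(l,u,v,c)}\Ind_{l;(v,u,c)}^{n';k'}\circ\,\sigma\circ\mathsf B_c\circ\Res^{n;k}_{l;(u,v,c)} ,
\]
summed over \eqref{quad}. Here $\sigma$ exchanges the two middle factors, and $\mathsf B_c=\bigoplus_\gamma\Ind_\gamma\Res_\gamma$ acts on the factor $\Sc_{c,1}$, with $\gamma$ as in Proposition \ref{mackey}.
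\end{enumerate}
\end{thm}

\begin{proof}
In terms of functors, $\Res_{n;\beta}V=V\circ I$. By Proposition \ref{perm}, we can also form $G(Y)=Y\circ J$, and $G$ is exact. By Proposition \ref{symm}, $I$ and $J$ are biadjoint functors between $\CC_{n;\beta}$ and $\CC_N$. The unit $1\to JI$ and counit $IJ\to1$ of one adjunction give maps
\[
Y\to Y\circ J\circ I=\Res_{n;\beta}G(Y),\qquad G(\Res_{n;\beta}V)=V\circ I\circ J\to V ,
\]
which satisfy the triangle identities. So $G$ is left adjoint to $\Res_{n;\beta}$. The other adjunction shows in the same way that $G$ is right adjoint to $\Res_{n;\beta}$. Hence
\begin{equation}\label{IndJ}
\Ind_{n;\beta}Y\cong Y\circ J\cong\coInd_{n;\beta}Y ,
\end{equation}
which proves (i).

The bimodules $\xi\Sc_N$ and $\Sc_N\xi$ commute with base change, and so do the functors. The description of $\theta$ in \ref{DJM} gives $\theta\iota=\iota\theta$. Hence $\circledast$ commutes with $\Res_{n;\beta}$, and it exchanges $\Ind_{n;\beta}$ with $\coInd_{n;\beta}$. For the Schur functors, we have $(V\circ I)(\He_{n;\beta})=V(\He_N)$. Since $\He_N$ is free of finite rank over $\He_{n;\beta}$, we also have $(Y\circ J)(\He_N)\cong\He_N\otimes_{\He_{n;\beta}}Y(\He_{n;\beta})$. This proves (ii).

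By \eqref{IndJ}, the left side of (iii) is precomposition with $J_{n;k}\circ I_{n';k'}$. Proposition \ref{mackey} decomposes this functor, and (iii) follows.
\end{proof}

\section{Restricted and induced Weyl modules}

\para\label{LR}
For $\la\in\vL_{n+k}^+$, $\alpha\in\vL_n^+$ and a partition $\nu$ of $k$, let $c^\la_{\alpha\nu}$ be the coefficient of $s_\nu$ in $\prod_js_{\la^{(j)}/\alpha^{(j)}}$. On characters, $\Res_{n;k}$ replaces $x^{(r)}$ by $(x^{(r)},y)$ and takes the part of degree $k$ in $y$. Over a field, \eqref{char} therefore gives
\[
[\Res_{n;k}\D(\la)]=\sum_{\alpha,\nu}c^\la_{\alpha\nu}[\D(\alpha)\boxtimes\D(\nu)] .
\]
The classes $[\D(\la)]=[\nabla(\la)]$ are orthonormal for the Euler form. So adjunction gives $[\D(\alpha)*\D(\nu)]=\sum_\la c^\la_{\alpha\nu}[\D(\la)]$. Equivalently,
\begin{equation}\label{chind}
\ch(V*Y)=\ch V\cdot(\ch Y)\bigl[x^{(1)}+2x^{(2)}+\dots+rx^{(r)}\bigr],
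\end{equation}
where the bracket means that the set of variables $x^{(j)}$ is repeated $j$ times. We now lift these identities to filtrations. By transitivity, it is enough to treat $\beta=(k)$.

\begin{thm}\label{branch}
Let $R$ and $Q_1,\dots,Q_r$ be arbitrary. Then $\Res_{n;k}\D(\la)$ has a filtration by modules $\D(\alpha)\boxtimes\D(\nu)$, and $\D(\alpha)*\D(\nu)$ has a filtration by modules $\D(\la)$. In both cases the multiplicities are $c^\la_{\alpha\nu}$. The same holds with $\nabla$ in place of $\D$.
\end{thm}

\begin{proof}
The assertions on $\nabla$ follow by duality. First let $R$ be a field, and put $N=n+k$. By \ref{qh}(i), adjunction and duality, $\Res_{n;k}$ preserves $\D$-filtered modules if and only if $\Ind_{n;k}$ does. We prove this property by induction on $r$, and then on $N$. It is trivial if $k=0$, or if $r=1$ and $k=N$. Call the remaining values of $k$ proper, and assume that there is one.

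\smallskip
\textit{Step 1.} For each $\la\in\vL_N^+$, we construct a self-dual module $Y_\la$ with three properties.
\begin{enumerate}
\item[(a)] $[Y_\la]$ is $[\D(\la)]$ plus a combination of the $[\D(\mu)]$ with $\mu\lhd\la$.
\item[(b)] $\Res_{N-k;k}Y_\la$ is tilting for every proper $k$.
\item[(c)] $Y_\la$ is tilting, or it is induced from a tilting $\Sc_{N-a;a}$-module with $a$ proper.
\end{enumerate}

Suppose that $\la^{(1)}=\emptyset$, so that $r\ge2$. Let $\He'_N$ be the quotient of $\He_N$ of level $r-1$ with parameters $Q_2,\dots,Q_r$, and let $\Sc_N'$ be its Schur algebra. The image of $m_\mu$ in $\He'_N$ is $0$ if $\mu^{(1)}\ne\emptyset$, and it is $m_{(\mu^{(2)},\dots,\mu^{(r)})}$ otherwise. By \ref{DJM}, every map $M^\nu\to M^\mu$ is left multiplication by an element of $\He_N$. So we get a homomorphism $\Sc_N\to\Sc'_N$. It kills the $\varphi_{ST}$ whose shape has nonempty first component, and it maps the others to the cellular basis of $\Sc_N'$. It commutes with $\iota$ and $\theta$. Pull-back therefore commutes with restriction and duality, and it sends $\D(\mu')$ to $\D(\emptyset,\mu')$. Let $Y_\la$ be the pull-back of $T(\la^{(2)},\dots,\la^{(r)})$. Then (a) and (c) are clear, and (b) holds by induction on $r$.

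If $r=1$ and $\la=(1^N)$, take the simple tilting module $Y_\la=\D(1^N)$. By \ref{LR}, its restriction is the simple tilting module $\D(1^{N-k})\boxtimes\D(1^k)$.

In all other cases, let $a$ be the length of the first column of $\la^{(1)}$. Then $a$ is proper. Delete this column from $\la$ to get $\la^-$, and put $Y_\la=T(\la^-)*\D(1^a)$. This module is self-dual and satisfies (c). By \ref{LR}, multiplication by $\D(1^a)$ adds $a$ nodes, no two in the same row of the same component. This gives (a). Theorem \ref{main}(iii) expresses $\Res_{N-k;k}Y_\la$ through functors in rank less than $N$ and, if $r\ge2$, functors of level one. This gives (b) by induction.

\smallskip
\textit{Step 2.} By (b), (c) and biadjointness, $\Ext^i(Y_\la,Y_\mu)=0$ for all $\la,\mu$ and all $i>0$. We show by induction on $\la$ that $Y_\la$ is tilting. If $\mu\lhd\la$, then $T(\mu)$ is a summand of the tilting module $Y_\mu$, so $\Ext^i(Y_\la,T(\mu))=0$ for $i>0$. By \ref{qh}(iii), we get $\Ext^1(Y_\la,\nabla(\mu))=0$ for $\mu\lhd\la$. For all other $\mu$, this group vanishes by (a) and \ref{qh}(ii). Thus $Y_\la$ is $\D$-filtered and self-dual, hence tilting.

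Now $\D(\la)$ embeds in $Y_\la$, and the quotient is filtered by modules $\D(\mu)$ with $\mu\lhd\la$. By (b), \ref{qh}(i) and induction on $\la$, the module $\Res_{n;k}\D(\la)$ is $\D$-filtered. This proves the theorem over fields.

\smallskip
\textit{Step 3.} By base change, it remains to treat $R=\mathbb A$. By \eqref{IndJ}, each module $V$ in the statement is finitely generated and projective over $\mathbb A$. It is $\D$-filtered over every residue field of $\mathbb A$. We show that any $V$ with these properties is $\D$-filtered, by induction on its rank.

Let $\la$ be a maximal label with $1_\la V\ne0$. The cellular basis shows that $\D(\la)$ is the quotient of the projective module attached to $1_\la$ by the submodule generated by the weight spaces of the larger labels. So there is a natural map $\D(\la)\otimes1_\la V\to V$. Over each residue field it is injective, with $\D$-filtered cokernel. Hence it is split injective over $\mathbb A$, and its cokernel has the same properties as $V$. Finally, $1_\la V$ is free, because finitely generated projective $\mathbb A$-modules are free \cite{Sw}.
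\end{proof}

\section{Refinements of the restriction functors}

From now on, $R$ is a field of characteristic $p\ge0$, and the parameters remain arbitrary. Let $e$ be the least positive integer with $1+q^2+\dots+q^{2(e-1)}=0$, and put $e=\infty$ if there is none. By an \emph{orbit} we mean a set $O=q^{2\mathbb Z}Q_k\subset R$. An orbit and its elements are \emph{regular} if $|O|>1$, and then $|O|=e$. Let $K=\bigoplus_n\mathbb Q\otimes_{\mathbb Z}K_0(\Sc_n\text{-mod})$.

\para\label{Edef}
For $M\in\CC_n$, put $F_aM=M*\one_{(a)}$. For an $\Sc_{n+a}$-module $V$, let $E_aV$ be the $\Sc_n$-module $V\circ F_a$. This is a weight space of $\Res_{n;a}V$ for the factor $\Sc_{a,1}$. Since $\D((a))=\Sc_{a,1}1_{(a)}$, we have
\begin{equation}\label{adj}
\Hom(V'*\D((a)),V)=\Hom(V',E_aV).
\end{equation}

The algebra $Z_a$ acts naturally on $M*U$ for every $\A_a$-module $U$. So it acts on $\Res_{n;a}V$ and on $E_aV$. We record a character of $Z_a$ by the image $\chi(x)$ of $\prod_j(x-X_j)$, and write $E_\chi V\subset E_aV$ for the generalized eigenspace. Compare the central characters of $V$ and $E_aV$, using the last sentence of \ref{DJM}. We find that $E_aV=\bigoplus_\chi E_\chi V$, where the roots of $\chi$ lie in the orbits. By \ref{LR}, we also find that
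\[
[E_\chi\D(\la)]=\sum_\alpha[\D(\alpha)] ,
\]
summed over the $\alpha\subset\la$ such that every $\la^{(k)}/\alpha^{(k)}$ is a horizontal strip and the residues of $\la/\alpha$ are the roots of $\chi$. The functors $E_\chi$ are analogues of the $\mathbf i$-restriction functors of \cite{SW}, and $E_{x-i}$ is Wada's $i$-restriction.

Let $E_{O,a}$ be the sum of the $E_\chi$ with $\deg\chi=a$ and all roots in $O$. On $K$, it removes horizontal strips of total size $a$ from the components $k$ with $Q_k\in O$. Hence all the $E_{O,a}$ commute on $K$. The product $\prod_OE_{O,a_O}$ equals, on $K$, the sum of the $E_\chi$ such that $\chi$ has $a_O$ roots in each $O$.

For a composition $\nu$ of $m$, put $\widehat M^\nu=\one_\nu\otimes_{\A_\nu}\hA_m$, with generator $v_\nu$. We have $M*M^\nu=(M\boxtimes\widehat M^\nu)\otimes_{\He_l\otimes\hA_m}\He_{l+m}$ for $M\in\CC_l$. So homomorphisms between the $\widehat M^\nu$ induce homomorphisms between the $M*M^\nu$.

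\begin{lem}\label{affine}
Let $\nu=(u,a)$. Then $\End(\widehat M^\nu)$ is spanned by the maps $v_\nu\mapsto v_\nu f$ with $f\in Z_u\otimes Z_a$, and by maps which factor through some $\widehat M^{(u-s,a+s)}$ with $s\ge1$.
\end{lem}

\begin{proof}
Put $P=P_{u+a}$, and identify endomorphisms with the $\A_\nu$-invariants of $\widehat M^\nu$. For $0\le s\le\min(u,a)$, put $\rho(s)=(u-s,s,s,a-s)$, and let $w_s$ exchange the two middle blocks. The double coset decomposition gives
\[
\widehat M^\nu=\bigoplus_sU_s,\qquad U_s=v_\nu T_{w_s}P\A_\nu\cong(\one_{\rho(s)}\otimes P)\otimes_{\A_{\rho(s)}}\A_\nu .
\]
By \ref{inv}, the invariants of $U_s$ are the elements $v_\nu T_{w_s}f\,y^\nu_{\rho(s)}$ with $f\in P^{\FS_{\rho(s)}}$. For $s=0$, they give the maps of the first kind.

Let $s\ge1$. Put $\rho=\rho(s)$, $\nu'=(u-s,s,a)$ and $\nu''=(u-s,a+s)$. For $f,f'\in P^{\FS_{\nu'}}$, the endomorphism
\[
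v_\nu\mapsto v_\nu f'\,y_{\nu'}^{\nu''}f\,y_{\nu'}^\nu
\]
is the composite of $v_\nu\mapsto v_{\nu''}fy^\nu_{\nu'}$ and $v_{\nu''}\mapsto v_\nu f'y^{\nu''}_{\nu'}$. So it factors through $\widehat M^{\nu''}$. The element $y_{\nu'}^{\nu''}$ is $q^{s^2}T_{w_s}y_\rho^{\nu'}$ plus terms from the $\FS_\nu$-double cosets of the $w_j$ with $j<s$. By \eqref{tri},
\[
v_\nu f'\,y_{\nu'}^{\nu''}f\,y_{\nu'}^\nu\equiv q^{s^2}v_\nu T_{w_s}\,w_s(f')f\,y_\rho^\nu\mod\bigoplus_{j<s}U_j .
\]
The products $w_s(f')f$ span a subalgebra of $P^{\FS_\rho}$. It contains the symmetric polynomials in each of the first three blocks of $\rho$, and those in the union of the last two. Hence it also contains those in the last block, and it equals $P^{\FS_\rho}$. The lemma follows by induction on $s$.
\end{proof}

\begin{lem}\label{span}
Let $M,M'\in\CC_n$. Then $\Hom(F_aM,F_aM')$ is spanned by the maps $F_a(g)\circ f$ with $g:M\to M'$ and $f\in Z_a$, and by maps which factor through some $F_bM''$ with $b>a$ and $M''\in\CC_{n+a-b}$.
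\end{lem}

\begin{proof}
Maps $F_aM\to F_aM'$ correspond to $\He_n$-linear maps $M\to(F_aM')^{\A_a}$. Apply Proposition \ref{mackey} with $k=k'=a$, so that $u=v$, $l=n-u$ and $c=a-u$. It gives $F_aM'=\bigoplus_uY_u$ over $\He_{n;a}$, where
\[
Y_u=(M'\otimes\one_{(a)})T_wB_c\He_{n;a}\cong\bigl(M'\otimes\one_{(u)}\otimes\one_{(c)}B_c\bigr)\otimes_{\He_{l;(u,u,c)}}\He_{n;a} .
\]
Here the first copy of $\A_u$ acts on $\one_{(u)}$, and the second acts on $M'$ through $\He_{l;u}\subset\He_n$.

Let $M'_u\subset M'$ be the invariants of this $\A_u$. By Proposition \ref{perm}, $M'_u\in\CC_l$, because each permutation module of $\A_u$ has a one-dimensional space of invariants. Let $f$ run over a basis of $Z_c\cap P_c^{<r}$. By \ref{inv}, $Y_u^{\A_a}$ is the direct sum of copies of $F_uM'_u$, embedded by
\[
m\otimes1\mapsto(m\otimes1)\,T_wf\,y_{(u,c)}^{(a)}\qquad(m\in M'_u).
\]

Consequently, every map $F_aM\to F_aM'$ is a sum of composites
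\[
F_aM\xrightarrow{F_a(g)}F_aF_uM'_u\xrightarrow{\ \Psi\ }F_aF_uM'_u\xrightarrow{F_a(\mathrm{ev})}F_aM' .
\]
Here $g:M\to F_uM'_u$ is $\He_n$-linear and $\mathrm{ev}(m\otimes1)=m$. The map $\Psi$ is induced by the endomorphism $v_\nu\mapsto v_\nu T_{w_u}f\,y^\nu_{\rho(u)}$ of $\widehat M^\nu$, where $\nu=(u,a)$. Apply Lemma \ref{affine} to this endomorphism. The elements of $Z_u\otimes Z_a$ give maps of the first kind, and the other terms factor through some $F_{a+s}F_{u-s}M'_u$ with $s\ge1$.
\end{proof}

For a simple module $L$, let $a(L)$ be the largest $a$ with $E_aL\ne0$, and put $\partial L=E_{a(L)}L$.

\begin{prop}\label{top}
The module $\partial L$ is simple, and $Z_{a(L)}$ acts on it by a character $\chi_L$. The pair $(\chi_L,\partial L)$ determines $L$ up to isomorphism.
\end{prop}

\begin{proof}
Put $a=a(L)$ and $\xi_a=\sum_\mu1_{\mu\sqcup(a)}$. Then $\partial L=\xi_aL$ is a simple $\xi_a\Sc_N\xi_a$-module, and it determines $L$. A map which factors through $F_bM''$ with $b>a$ acts by zero on $L$. By Lemma \ref{span}, the $\xi_a\Sc_N\xi_a$-module $\xi_aL$ is therefore determined by its restriction to $\Sc_{N-a}\otimes Z_a$, and this restriction is simple. The eigenvalues of $Z_a$ lie in $R$, so $Z_a$ acts by scalars.
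\end{proof}

\begin{lem}\label{period}
Let $O$ be a regular orbit. Suppose that $E_{O,1}V=0$ and $E_\chi V\ne0$. Then all elements of $O$ have the same multiplicity as roots of $\chi$. This multiplicity is $0$ if $e=\infty$.
\end{lem}

\begin{proof}
Let $a=\deg\chi\geq1$. For $f\in R[x]$, consider the composite
\[
\widehat M^{(a)}\to\widehat M^{(a-1,1)}\xrightarrow{f(X_a)}\widehat M^{(a-1,1)}\to\widehat M^{(a)},\qquad v_{(a)}\mapsto v_{(a)}f(X_a)\,y^{(a)}_{(a-1,1)} .
\]
It is multiplication by a symmetric polynomial $\Sigma(f)$, which we compute over $\mathbb Z[q^{\pm1}]$. By \eqref{poly}, $\Sigma(f)=\sum_jc_jf(X_j)$ with rational functions $c_j$ independent of $f$. Only the term $q^{a-1}T_{a-1}\cdots T_1$ contributes to $c_1$. Computing $c_1$ and using symmetry, we obtain
\[
\Sigma(f)=\sum_{j=1}^af(X_j)\prod_{k\ne j}\frac{q^2X_j-X_k}{X_j-X_k}.
\]
Put $\pi(x)=\prod_j(x-X_j)$. By partial fractions, $(q^2-1)\Sigma(xf)$ is the coefficient of $x^{-1}$ in the expansion of $f(x)\pi(q^2x)/\pi(x)$ at infinity.

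Choose $g\in R[x]$ with no root in $O$ such that $g(X_1)\in Z_1$ kills $E_1V$. Then $\Sigma(x^{m+1}g)$ kills $E_aV$ for all $m\ge0$. Evaluating at $\chi$, we see that $\chi(x)$ divides $g(x)\chi(q^2x)$. So for $i\in O$, the multiplicity of the root $i$ is at most that of $q^2i$. The lemma follows.
\end{proof}

\para
Let $i$ be regular. List the addable and removable nodes of $\la$ of residue $i$ from top to bottom, starting with the first component. Repeatedly cancel a removable node which is immediately followed by an addable one. The surviving removable nodes are \emph{normal}, and the highest of them is \emph{good}. Let $\ve_i(\la)$ be the number of normal nodes, and let $\tilde e_i\la$ be $\la$ with the good node removed.

The next result is an instance of Losev's theorem on highest weight categorifications \cite[Theorem 5.1]{L1}. We give a short direct proof.

\begin{prop}\label{crystal}
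We have $E_{x-i}L(\la)\ne0$ if and only if $\ve_i(\la)>0$, and in that case its socle is $L(\tilde e_i\la)$. The kernel of $E_{x-i}$ on $K$ is spanned by the $[L(\la)]$ with $\ve_i(\la)=0$.
\end{prop}

\begin{proof}
Put $E=E_{x-i}$. It is cut out of $E_1$ by central characters, so it has an exact biadjoint $F$. On $K$, these functors remove and add nodes of residue $i$. Thus the $r$-partitions which differ only in such nodes span a tensor power of the two-dimensional $\mathfrak{sl}_2$-module. The weight of $\la$ depends only on its residues, so the classes of simple modules are weight vectors. The elements $L_N$ and $qT_{N-1}$ act on $E$ and $E^2$. This is an $\mathfrak{sl}_2$-categorification in the sense of \cite[\S5.2]{CR}.

Let $\ve'(\la)$ and $\phi'(\la)$ be the largest powers of $E$ and $F$ which do not kill $L(\la)$. We use the following consequences of \cite[Proposition 5.20]{CR}; see also \cite[\S2]{L1}. If $\ve'(\la)>0$, then $EL(\la)$ has a simple socle $L(\tilde e'\la)$, with $\ve'(\tilde e'\la)=\ve'(\la)-1$. All other composition factors have smaller $\ve'$. The map $\tilde e'$ is a bijection from $\{\ve'>0\}$ onto $\{\phi'>0\}$, and $\phi'-\ve'$ is the weight. In particular, for $m=\ve'(\la)$, the class $E^m[L(\la)]$ is a positive multiple of a simple class which, together with $m$, determines $\la$. Hence the kernel of $E^m$ on $K$ has the basis $\{[L(\la)]:\ve'(\la)<m\}$.

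Define $b_\la\in K$ by applying $\prod(1-\tau)$ to $[\D(\la)]$. Here the product is over the cancelled pairs, and $\tau$ moves the removable node of a pair to its addable partner. Each pair contributes an $\mathfrak{sl}_2$-invariant tensor factor. So for $m=\ve_i(\la)$, we have $E^{m+1}b_\la=0$ and $E^mb_\la=m!\,b_{\tilde e_i^m\la}$. Hence the kernel of $E^m$ also has the basis $\{b_\la:\ve_i(\la)<m\}$. Both $b_\la$ and $[L(\la)]$ equal $[\D(\la)]$ plus lexicographically smaller terms. Comparing the leading terms which occur in these kernels gives $\ve'=\ve_i$.

Since $EL(\la)\subset E\nabla(\la)$, Theorem \ref{branch} shows that $\tilde e'\la$ is obtained by removing a node of residue $i$. Now $\ve_i(\la)$ is the largest excess of removable over addable nodes in a final segment of the list, and it is attained by the segment starting at the good node. Removing a higher node cannot decrease $\ve_i$. Thus $\tilde e'\la\ge\tilde e_i\la$. In each rank, $\tilde e'$ and $\tilde e_i$ are bijections between the same finite sets, since $\ve'=\ve_i$ and the weights agree. Hence they are equal.
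\end{proof}

\section{Harish-Chandra series}

\para\label{typeA}
A simple $\Sc_n$-module $L$ is \emph{cuspidal} if $\Res_{n-k;k}L=0$ for all $k\ge1$. Equivalently, every weight $\mu$ of $L$ has $\mu^{(r)}=0$, that is, $a(L)=0$.

For the factors of type $A$, we recall the result of \cite{DD}. Write a partition $\nu$ as $\nu_{-1}+\sum_{j\ge0}ep^j\nu_j$, where $\nu_{-1}$ is $e$-restricted and the other $\nu_j$ are $p$-restricted. If $p=0$, this means $\nu=\nu_{-1}+e\nu_0$ with $\nu_0$ arbitrary. If $e=\infty$, it means $\nu=\nu_{-1}$. Let $\beta(\nu)$ be the multiset containing $1$ with multiplicity $|\nu_{-1}|$, and $ep^j$ with multiplicity $|\nu_j|$.

By the Steinberg tensor product theorem \cite{DD,D}, $\ch L(\nu)$ is the product of $\ch L(\nu_{-1})$ and the classical simple characters of highest weights $\nu_j$, evaluated at the $ep^j$-th powers of the variables. Each of these simple modules has a weight with all entries at most $1$. Hence $\beta(\nu)$ is, up to order, the unique weight of $L(\nu)$ with the greatest number of nonzero entries.

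It follows that the simple modules killed by every proper restriction are the $C_b=L((b))$ with $b\in\{1,e,ep,ep^2,\dots\}$. The character of $C_b$ is the power sum $\mathsf p_b$. A simple submodule of the restriction of $L(\nu)$ to type $\beta(\nu)$ is an outer tensor product of such modules. So $L(\nu)$ is a quotient of the $*$-product of the $C_b$ with $b\in\beta(\nu)$.

We say that a simple module $L$ has \emph{cuspidal support} $(\ka,\{\beta_1,\dots,\beta_s\})$ if $L(\ka)$ is cuspidal and $L$ is a quotient of $L(\ka)*C_{\beta_1}*\dots*C_{\beta_s}$, for some ordering of the $\beta_j$. The simple modules with a given cuspidal support form a \emph{Harish-Chandra series}.

\begin{lem}\label{unique}
A simple module $L$ has at most one cuspidal support $(\ka,\beta)$. The largest size of the last component of a weight of $L$ is then $|\beta|$.
\end{lem}

\begin{proof}
By adjunction, $\ka\sqcup\beta$ is a weight of $L$. By \eqref{chind}, the induced module has character
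\[
\ch L(\ka)\cdot\prod_{j=1}^s\sum_{k=1}^rk\,\mathsf p_{\beta_j}(x^{(k)}),
\]
and $\ch L(\ka)$ does not involve $x^{(r)}$. This gives the second assertion. It also shows that, up to order, $\beta$ is the unique last component of a weight of $L$ with the greatest number of nonzero entries. Among the weights of $L$ with this last component, the highest is $\ka\sqcup\beta$.
\end{proof}

\para
For an orbit $O$, let $k(O)$ be the largest $k$ with $Q_k\in O$. For an $r$-partition $\la$, put $\nu_O(\la)=\la^{(k(O))}$. Let $\la^\flat$ be obtained from $\la$ by replacing all these components by $\emptyset$. Put
\[
E^\la=\prod_O\prod_jE_{O,\nu_O(\la)_j},
\]
an operator on $K$. Let $\vL^\circ$ be the set of $r$-partitions which have no normal node of regular residue. By Proposition \ref{crystal}, $\la\in\vL^\circ$ if and only if $E_{O,1}L(\la)=0$ for all regular $O$.

\begin{lem}\label{lead}
Let $\la,\mu\in\vL_N^+$. The coefficient of $[\D(\la^\flat)]$ in $E^\la[\D(\mu)]$ is $1$ if $\mu=\la$, and it is $0$ if $\mu<\la$.
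\end{lem}

\begin{proof}
For $\mu=\la$, the coefficient is a product of diagonal Kostka numbers. Suppose that $\mu\ne\la$ and that the coefficient is nonzero. Then $\mu\supset\la^\flat$. Let $k$ be least with $\mu^{(k)}\ne\la^{(k)}$. If $k$ is not of the form $k(O)$, then $\mu^{(k)}\supsetneq\la^{(k)}$. If $k=k(O)$, then the other components of $\mu$ belonging to $O$ agree with those of $\la^\flat$. So $\mu^{(k)}$ has a semistandard tableau of weight $\la^{(k)}$, and $\mu^{(k)}\rhd\la^{(k)}$. In both cases $\mu>\la$.
\end{proof}

The following theorem determines the Harish-Chandra series of every simple module. Its counterpart for Cherednik algebras in an asymptotic chamber is given by \cite{L1} and \cite[Proposition 1.1]{L2}.

\begin{thm}\label{HC}
Let $R$ be any field, and let $q\in R^\times$ and $Q_1,\dots,Q_r\in R$ be arbitrary. Let $O_1,\dots,O_t$ be the orbits. Given an $r$-partition $\la$, remove good nodes of regular residue one at a time until some $\la^\circ\in\vL^\circ$ is reached. Put
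\[
d=|\la|-|\la^\circ|,\qquad\ka=(\la^\circ)^\flat,\qquad\nu_O=\nu_O(\la^\circ).
\]
\begin{enumerate}
\item $L(\la)$ is cuspidal if and only if $\la\in\vL^\circ$ and $\la=\la^\flat$.
\item $L(\ka)$ is cuspidal, and $L(\la)$ is a quotient of
$L(\ka)*L(\nu_{O_1})*\dots*L(\nu_{O_t})*C_1^{*d}$.
\item The cuspidal support of $L(\la)$ is $\bigl(\ka,\ \{1^d\}\cup\beta(\nu_{O_1})\cup\dots\cup\beta(\nu_{O_t})\bigr)$, the union being taken with multiplicities.
\end{enumerate}
\end{thm}

\begin{proof}
\textit{Step 1.} By Lemma \ref{lead}, $E^\la[L(\la)]\ne0$ for every $\la$. Hence, if $L(\la)$ is cuspidal, then $\la=\la^\flat$. In that case also $E_1L(\la)=0$, so $\la\in\vL^\circ$.

\smallskip
\textit{Step 2.} We construct an injective map $\Phi$ from $\vL^\circ\cap\vL_N^+$ to itself. Let $\la$ belong to this set. Put $V_1=L(\la)$ and $V_{j+1}=\partial V_j$. By Proposition \ref{top}, these modules are simple, and they are eventually equal to a cuspidal module $L(\ka')$. Let $\nu'_{O,j}$ be the number of roots of $\chi_{V_j}$ in $O$. Then
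\begin{equation}\label{step}
[V_{j+1}]=\prod_OE_{O,\nu'_{O,j}}[V_j].
\end{equation}

Each $\nu'_O=(\nu'_{O,1},\nu'_{O,2},\dots)$ is a partition. Indeed, apply \eqref{step} twice and commute the operators. This gives
\[
E_{O,\nu'_{O,j+1}}\prod_{O'\ne O}E_{O',\nu'_{O',j}}[V_j]\ne0 .
\]
If $\nu'_{O,j+1}>\nu'_{O,j}$, this contradicts the maximality of $a(V_j)$.

By commutativity again, $E_{O,1}V_j=0$ for all $j$ and all regular $O$. By Lemma \ref{period}, for regular $O$ each part of $\nu'_O$ is divisible by $e$, and $\nu'_O=\emptyset$ if $e=\infty$. The same lemma shows that the numbers $\nu'_{O,j}$ determine $\chi_{V_j}$, because an orbit which is not regular is a single point. By Proposition \ref{top}, the data $(\ka',(\nu'_O)_O)$ therefore determine $\la$.

By Step 1, $\ka'\in\vL^\circ$ and $\ka'=(\ka')^\flat$. Let $\Phi(\la)$ be obtained from $\ka'$ by putting $\nu'_O$ in the component $k(O)$, for every $O$. Then $\Phi$ is injective.

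It remains to see that $\Phi(\la)\in\vL^\circ$. Consider a component of regular residues whose parts are divisible by $e$. A removable node in row $j$ and the addable node in row $j+1$ have the same residue. They are adjacent in the list of nodes of that residue, so they cancel. Only the addable node in the first row is left, and it has the same residue as for the empty partition. Thus $\Phi(\la)$ has the same numbers of normal nodes as $\ka'$, as required.

\smallskip
\textit{Step 3.} By \eqref{step}, $E^{\Phi(\la)}[L(\la)]=[L(\ka')]$, where $\ka'=\Phi(\la)^\flat$. The coefficient of $[\D(\ka')]$ in this class is $1$. Since $[L(\la)]$ is a combination of the $[\D(\mu)]$ with $\mu\le\la$, Lemma \ref{lead} forces $\Phi(\la)\le\la$. An injective self-map of a finite totally ordered set with this property is the identity. Hence, for $\la\in\vL^\circ$,
\[
\ka'=\la^\flat,\qquad\nu'_O=\nu_O(\la),\qquad E^\la[L(\la)]=[L(\la^\flat)] ,
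\]
and $L(\la^\flat)$ is cuspidal. Together with Step 1, this proves (i).

\smallskip
\textit{Step 4.} We prove (ii) for $\la\in\vL^\circ$. Put $n=|\ka|$, $k_j=|\nu_{O_j}|$ and $k=\sum_jk_j$. By \eqref{adj}, each $V_j$ is a quotient of $V_{j+1}*\D((a(V_j)))$. So $L(\la)$ is a quotient of $L(\ka)*Y$ for some $\Sc_{k,1}$-module $Y$. Since $L(\ka)$ is cuspidal, Theorem \ref{main}(iii) gives
\[
\Res_{n;k}(L(\ka)*Y)\cong L(\ka)\boxtimes\mathsf B_k(Y).
\]
Thus every composition factor of $\Res_{n;k}L(\la)$ has first factor $L(\ka)$.

For an $\Sc_N$-module $V$, the algebra $Z_{k_1}\otimes\dots\otimes Z_{k_t}$ acts on $\Res_{n;(k_1,\dots,k_t)}V$. Let $V^\sharp$ be the sum of the generalized eigenspaces for which the $j$-th polynomial has all its roots in $O_j$, for every $j$. This is a functorial direct summand. Its weight space of weight $(\omega_1,\dots,\omega_t)$ for the factors of type $A$ is an $\Sc_n$-module of class $\prod_{j,m}E_{O_j,\omega_{j,m}}[V]$.

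By Step 3, $L(\la)^\sharp\ne0$. It embeds in $\nabla(\la)^\sharp$, which is $\nabla$-filtered by Theorem \ref{branch}. The coefficient of $[\nabla(\ka)]$ in $\prod_{j,m}E_{O_j,\omega_{j,m}}[\nabla(\la)]$ is the product of the Kostka numbers of shape $\nu_{O_j}$ and weight $\omega_j$. So the only term of the filtration with first factor $\nabla(\ka)$ is $\nabla(\ka)\boxtimes\nabla(\nu_{O_1})\boxtimes\dots\boxtimes\nabla(\nu_{O_t})$.

A simple submodule of a $\nabla$-filtered module is the socle of one of the terms. Hence $L(\la)^\sharp$ contains $L(\ka)\boxtimes L(\nu_{O_1})\boxtimes\dots\boxtimes L(\nu_{O_t})$. Adjunction gives (ii) in this case.

\smallskip
\textit{Step 5.} If $\ve_i(\la)>0$, then $L(\la)$ is a quotient of $L(\tilde e_i\la)*C_1$, by Proposition \ref{crystal} and \eqref{adj}. Induction on $d$ proves (ii) in general. Finally, (iii) follows from (ii), \ref{typeA} and Lemma \ref{unique}.
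\end{proof}

\para
For example, let $r=2$, $q^2=-1\neq1$, $Q_1=Q_2=1$ and $\la=((2),(8))$. Then $\la\in\vL^\circ$ and $\ka=((2),\emptyset)$. The cuspidal support of $L(\la)$ is $(\ka,\{6,2\})$ if $p=3$, and it is $(\ka,\{2,2,2,2\})$ if $p=0$ or $p\ge5$.

The algebra $\End_{\He_N}(\bigoplus_\nu x_\nu\He_N)$, with $\nu$ running over the compositions of $N$, is the endomorphism algebra of cyclotomic $q$-webs of \cite{SSW,SW}. Its simple modules were classified over $\mathbb C$ in \cite{SW}. We obtain a classification over every field.

\begin{cor}
The simple modules of $\End_{\He_N}(\bigoplus_\nu x_\nu\He_N)$ are indexed by the $\la\in\vL_N^+$ for which the $r$-partition $\ka$ of Theorem \ref{HC} is empty.
\end{cor}

\begin{proof}
This algebra is $\eta\Sc_N\eta$, where $\eta$ is a sum of idempotents $1_{(\emptyset,\dots,\emptyset,\nu)}$, one for each $\nu$. Its simple modules are the nonzero $\eta L(\la)$. By Lemma \ref{unique}, $\eta L(\la)\ne0$ if and only if $|\ka|=0$.
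\end{proof}

\para
Finally, assume that $q^2\ne1$, $e<\infty$ and $Q_k=q^{2s_k}$ with $s_k\in\mathbb Z$. As in \cite[\S5]{W}, $K$ is the Fock space of multi-charge $(s_1,\dots,s_r)$, and the $E_{x-i}$ are the raising operators of $\widehat{\mathfrak{sl}}_e$. Identify $K$ with the $r$-th tensor power of the ring of symmetric functions, by $[\D(\la)]\mapsto\bigotimes_ks_{\la^{(k)}}$. Let $\mathsf p_m^\perp$ be the sum, over the tensor factors, of the adjoint of multiplication by $\mathsf p_m$. The $\mathsf p_{em}^\perp$ are the annihilation operators of the Heisenberg algebra which extends the action to $\widehat{\mathfrak{gl}}_e$ (see \cite{SV}). A vector is \emph{singular} if it is killed by all $E_{x-i}$ and by all $\mathsf p^\perp_{em}$ with $m\ge1$.

\begin{cor}\label{Fock}
In any characteristic, the classes of the cuspidal simple modules form a basis of the space of singular vectors of $K$.
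\end{cor}

\begin{proof}
By Proposition \ref{crystal}, the joint kernel $K^\circ$ of the $E_{x-i}$ is spanned by the $[L(\la)]$ with $\la\in\vL^\circ$. It is stable under all $E_a$, since these commute with $E_1$ on $K$. By Lemma \ref{period}, $E_a$ vanishes on $K^\circ$ unless $e$ divides $a$. We have
\[
\sum_{a\ge0}E_az^a=\exp\sum_{m\ge1}\mathsf p_m^\perp z^m/m ,
\]
so $\mathsf p_m^\perp$ vanishes on $K^\circ$ unless $e$ divides $m$. Hence $v\in K^\circ$ is singular if and only if $E_av=0$ for all $a\ge1$. In particular, cuspidal classes are singular.

Conversely, let $v=\sum c_L[L]\ne0$ be singular. Let $a$ be the largest $a(L)$ with $c_L\ne0$. Then $E_av=\sum_{a(L)=a}c_L[\partial L]$. By Lemma \ref{period}, all these $L$ have the same $\chi_L$. By Proposition \ref{top}, the simple modules $\partial L$ are therefore distinct, and $E_av\ne0$. Thus $a=0$, so $v$ is a combination of cuspidal classes.
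\end{proof}

\end{document}
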